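\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sm}{\mathsf m}
\newcommand{\sv}{\mathsf v}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\textsf{Step #1.}}\ }

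\title{Landau equations as mean field limits of rough particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ particles that interact through their diffusivity. Each is driven by its own fractional Brownian motion of Hurst index $H<1/4$, smoothed at scale $\eps$, and the vector fields acting on one particle commute. The iterated integrals between the drivers diverge, and we identify the effect of this divergence. If $\eps^{4H-1}/n$ has a positive limit, chaos propagates, but the limit equation contains a nonlinear collision operator of Landau type that is absent from the formal mean field equation. If this ratio diverges and $n$ is at least a power of $1/\eps$, the collision operator alone governs the system on a shorter time scale. Both limits come with a rate. As an application, we derive the spatially homogeneous Landau equation with a smooth kernel from ordinary differential equations with independent drivers.
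\end{abstract}

\noindent\emph{MSC:} 60L20, 60K35, 60G22, 82C40.\\
\emph{Keywords:} propagation of chaos, fractional Brownian motion, variance blow-up, Landau equation.

\section{Introduction}

Large particle systems lead to two kinds of limit equations. In Kac's model \cite{Kac} the randomness is attached to pairs of particles, and the limit is a collisional equation. In McKean's models \cite{McKean,Sznitman} each particle has its own noise and sees the others through their empirical measure, which in the limit is replaced by the law of one particle. We show that a system of the second kind has a limit of the first kind when its noises are rough enough. The system is
\begin{equation}\label{eq:system}
\dot X^i_t=V(X^i_t,\mu^n_t)+\sum_{a=1}^mF_a(X^i_t,\mu^n_t)\,\dot W^{i,a}_t,\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t},
\end{equation}
where $X^i_t\in\R^d$, and the $W^{i,a}$ are independent fractional Brownian motions of index $H$, convolved with a mollifier at scale $\eps$.

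Cass and Lyons \cite{CL} brought rough paths to such systems, with an interaction in the drift. Bailleul, Catellier and Delarue \cite{BCD1,BCD2} allowed an interaction in the diffusivity. They proved propagation of chaos for a class of drivers containing fractional Brownian motion with $H>1/3$, and \cite{BCD2} is our starting point. Delarue and Salkeld \cite{DS} developed the expansions needed at lower regularity. This theory takes as an input the iterated integrals between two independent drivers, and these converge only when $H>1/4$; see \cite{CQ}. For $H<1/4$,
\begin{equation}\label{eq:c}
\E\Bigl(\int_0^t W^{1,a}_{0,r}\,dW^{2,b}_r\Bigr)^2\sim\mathfrak c\,\eps^{4H-1}t,\qquad \mathfrak c:=\frac12\int_0^\infty D_1'(u)^2\,du\in(0,\infty),
\end{equation}
as $\eps\to0$, where $D_1(u)$ is the variance of an increment of length $u$ when $\eps=1$. A particle meets each of the others through such an integral, with weight $1/n$. For a sequence $\eps_n\to0$, the relevant parameter is therefore
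\begin{equation}\label{eq:lambda}
\lambda_n:=\mathfrak c\,\eps_n^{4H-1}/n.
\end{equation}

We assume that the fields $F_1(\cdot,\mu),\dots,F_m(\cdot,\mu)$ commute for each fixed $\mu$. This is automatic if $m=1$, or if $F$ depends on $\mu$ only. An isolated particle then has a limit as $\eps\to0$ \cite{Doss,Sussmann}, so any divergence comes from the interaction. With $D_\mu$ the Lions derivative, set
\begin{equation}\label{eq:Q}
\begin{gathered}
G_{ab}(x,y):=D_\mu F_a(x,\mu)(y)\,F_b(y,\mu),\qquad Z_{ab}:=G_{ab}(x,y)\cdot\nabla_x-G_{ba}(y,x)\cdot\nabla_y,\\
\cQ^\mu g(x):=\sum_{a,b=1}^m\int (Z_{ab}^2\,g)(x,y)\,\mu(dy).
\end{gathered}
\end{equation}
The field $Z_{ab}$ moves two particles at once, so $\cQ^\mu$ is a collision operator, with a diffusion term and a friction term. Our main result, Theorem \ref{thm:main}, describes two regimes.
\begin{itemize}
\item If $\lambda_n\to\lambda<\infty$, the system is chaotic. The limit particle is driven by a fractional Brownian motion and by a new, independent, Brownian noise. With $\mu_t$ its law at time $t$, its formal generator is
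\begin{equation}\label{eq:limit}
\sum_{a=1}^m\dot W^a_t\,F_a(\cdot,\mu_t)\cdot\nabla+V(\cdot,\mu_t)\cdot\nabla+\frac\lambda2\,\cQ^{\mu_t}.
\end{equation}
\item If $\lambda_n\to\infty$ and $n$ is at least a power of $1/\eps_n$, the system is chaotic on the time scale $1/\lambda_n$. The fractional noise disappears, and the limit is the nonlinear diffusion with generator $\frac12\cQ^{\mu_t}$.
\end{itemize}
The proof does not distinguish the value $\lambda=0$, but our subject is the collision term. In Section \ref{sec:landau} we show that a large class of binary collision operators arises in this way, including the Landau operator with a smooth kernel.

The difficulty is that rough path estimates for \eqref{eq:system} are uniform only on time windows shorter than $\eps^{1-4H}$. On one such window the mean field approximation makes an error of order at most $1/n$. In the critical regime there are about $n$ windows, so these errors contribute to the limit. We compute them from the fourth level of the signature. To add them up, we forecast the future at the start of each window, by running the limit equation from the current particles and the past of their noises. We then show that the forecast is almost a martingale. This needs a stability theory for \eqref{eq:limit}, which rests on the fact that the law of a particle is absolutely continuous in time when tested against smooth functions, however rough the particle is.

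The closest earlier result is due to Hairer \cite{Hairer}. He proved that an equation with finitely many drivers of index $H<1/4$, multiplied by $\eps^{1/4-H}$, converges to a diffusion along the Lie brackets of its vector fields. Unterberger \cite{Unt} had shown that the rescaled area becomes Brownian, and \cite{GH,DG} treat related stochastic partial differential equations. The bracket mechanism below is Hairer's. Here, however, the number of drivers diverges with $1/\eps$, and in the critical regime the noise is not damped. The Landau equation has been derived from particle systems in which Brownian motions indexed by pairs are part of the model; see \cite{FGM,Carrapatoso,FG}. In \eqref{eq:system} these pair noises are produced by the dynamics. Comparing a particle system with the nonlinear flow started from its empirical measure is a known method for Markov systems \cite{MMW,CST}. We also borrow the counting of oscillations from Cass, Litterer and Lyons \cite{CLL}, and the smoothing by conditioning on the past from \cite{CG,HL}.

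Several questions remain open here. We do not treat $H=1/4$, where $\eps^{4H-1}$ should become $|\log\eps|$, nor noncommuting fields, nor singular kernels. Our exponents in the rates are not optimal.

Section \ref{sec:one} constructs the motion of one particle in a given environment, and Section \ref{sec:limit} solves the limit equation. Section \ref{sec:particles} contains the main theorem and its proof, and Section \ref{sec:landau} the application to the Landau equation. The Gaussian estimates are proved in Appendix \ref{app}.

\medskip
\noindent\textbf{\textsf{Notations.}} We fix $T>0$ and $H\in(0,1/4)$, and we put $\nu:=H/3$.

$\bullet$ We write $w_{s,t}:=w_t-w_s$ and $\langle a^\bullet\rangle:=\frac1n\sum_{i=1}^na^i$. The norm of $L^q(\PP)$ is $\|\cdot\|_q$.

$\bullet$ For a function $g$ on $\R^d$ with values in a Banach space, $|g|_k:=\sum_{j=1}^k\|\nabla^jg\|_\infty$ and $\|g\|_{C^k}:=\|g\|_\infty+|g|_k$.

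$\bullet$ Constants $C$ change from line to line. They never depend on $n$, $\eps$, or the initial time $s$.

\section{From Fractional Drivers to the Motion of One Particle}\label{sec:one}

\subsection{Coefficients and Collision Operator}

\noindent\textbf{\textsf{Regularity assumptions.}} \emph{There are a real separable Hilbert space $E$, a smooth map $h:\R^d\to E$ whose derivatives of positive order are bounded, and maps $f_0,\dots,f_m\in C^\infty_b(\R^d\times E;\R^d)$, such that
\[
V(x,\mu)=f_0\bigl(x,\mu(h)\bigr),\qquad F_a(x,\mu)=f_a\bigl(x,\mu(h)\bigr).
\]
For each $\theta\in E$, the vector fields $f_1(\cdot,\theta),\dots,f_m(\cdot,\theta)$ commute.}

\medskip
Coefficients $g(x,\int y\,\mu(dy))$ with $g\in C_b^\infty$ have this form. So do coefficients $\int k(x,y)\mu(dy)$ when $k(x,y)=\int e^{i(\xi\cdot x+\xi'\cdot y)}\hat k(d\xi,d\xi')$ for a measure $\hat k$ with moments of all orders. For these, take $E=L^2(|\hat k|)$ and $h(y)=e^{i\xi'\cdot y}$, and cut off the resulting linear function of $\theta$ outside a large ball.

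We carry three parameters: a noise amplitude $z\in[0,1]$, a drift amplitude $\alpha\in[0,1]$ and a collision rate $\lambda\in[0,\Lambda]$, with $\Lambda$ fixed. All estimates are uniform in them.

Put $c_b(y,\theta):=\nabla h(y)f_b(y,\theta)\in E$, so that $G_{ab}(x,y)=\partial_\theta f_a(x,\theta)\,c_b(y,\theta)$ with $\theta=\mu(h)$. Let $E':=\R\oplus\mathrm{HS}(E)\oplus\mathrm{HS}(E)$, where HS denotes Hilbert--Schmidt operators. Let $\partial_k$ be the derivative along the $k$th vector of an orthonormal basis of $E$. For $\sigma=(\sigma^0,\Sigma,\Upsilon)\in E'$, define
\begin{align*}
\cA(\theta,\sigma)&:=\sigma^0f_0\cdot\nabla+\frac12\sum_{a=1}^m\Bigl\{\sum_{k,l}\Sigma_{kl}\,(\partial_kf_a\cdot\nabla)(\partial_lf_a\cdot\nabla)-(\partial_\theta f_a\,\Upsilon c_a)\cdot\nabla\Bigr\},\\
\Gamma(y,\theta)&:=\Bigl(\alpha,\ \lambda\sum_{b=1}^m c_b\otimes c_b,\ \lambda\sum_{b=1}^m\nabla c_b\,\partial_\theta f_b\Bigr)(y,\theta).
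\end{align*}
The operator $\cA$ is linear in $\sigma$. The map $\Gamma$ belongs to $C^\infty_b(\R^d\times E;E')$, since it and its directional derivatives involve operators of bounded rank. Expanding $Z_{ab}^2$ gives
\begin{equation}\label{eq:AQ}
\cA\bigl(\theta,\mu(\Gamma(\cdot,\theta))\bigr)=\alpha V(\cdot,\mu)\cdot\nabla+\frac\lambda2\cQ^\mu\qquad\text{when }\theta=\mu(h).
\end{equation}
We fix a bounded closed convex set $\mathcal C\subset E'$ that contains all values of $\Gamma$, and on which $\Sigma$ is symmetric and nonnegative.

\subsection{Regularity of the Drivers}

Let $\varrho$ be smooth, supported in $[0,1]$, with integral one, and let $\varrho_\eps:=\eps^{-1}\varrho(\cdot/\eps)$. Let $\sk_0(t):=c_Ht_+^{H-1/2}$ be the Mandelbrot--van Ness kernel and $\sk_\eps:=\varrho_\eps*\sk_0$. For $\eps\in[0,1]$ and a two-sided Brownian motion $B$ in $\R^m$, set
\[
W_t:=z\int\bigl(\sk_\eps(t-u)-\sk_\eps(-u)\bigr)\,dB_u .
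\]
For $z=1$ this is the driver in \eqref{eq:system}, and for $\eps=0$ it is a multiple of fractional Brownian motion. We denote by $\cF_t$ the $\sigma$-field generated by the initial conditions and by the increments before $t$ of the Brownian motions underlying the drivers. We write $\E_t:=\E[\,\cdot\,|\cF_t]$. Given $\cF_r$, the increment $W_{r,t}$ is Gaussian, with a mean $\sm(r,t)$ and covariance $\sv(r,t)\,\mathrm{Id}$.

We call \emph{datum} a triple $\omega=(w,\sm,\sv)$, where $w$ is a continuous path on $[0,T]$ and $\sm,\sv$ are measurable functions of $0\le r\le t\le T$. We require $\sm$ and $\sv$ to be absolutely continuous in $t$ and to vanish at $t=r$, and $\sv\ge0$. Set
\[
\|\omega\|_{[s]}:=\sup_{t\ge s}|w_{s,t}|+\sup_{s\le r<t}(t-r)^{1-\nu}\bigl(|\partial_t\sm|+|\partial_t\sv|\bigr)(r,t).
\]
Let $N(w)$ be the largest number of non-overlapping intervals $[r,t]\subset[0,T]$ with $|w_{r,t}|\ge1$. For a constant $C_0$ to be chosen in Proposition \ref{prop:psi}, define the weight
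\[
\Xi(\omega):=\exp\bigl(C_0(1+N(w)+\|\omega\|_{[0]})\bigr).
\]

\begin{lem}\label{lem:noise}
Let $\omega=\omega^{\eps,z}$ be the datum of $W$. For all finite $q$ and $C_0$:
\begin{enumerate}[(a)]
\item $\|\Xi(\omega)\|_q\le C$.
\item If $\omega'$ is obtained by resampling the increments of $B$ on $[s-\ell,s]\subset[0,T]$, then $\|\omega-\omega'\|_{[s]}$ has $L^q$ norm at most $C\ell^\nu$.
\item $\|\omega^{\eps,z}-\omega^{0,z'}\|_{[0]}$ has $L^q$ norm at most $C(\eps^\nu+|z-z'|)$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app}.

\subsection{Motion in a Given Environment}\label{sec:env}

An \emph{environment} on $[s,T]$ is a pair $\Theta=(\theta,\sigma)$, with $\theta:[s,T]\to E$ absolutely continuous and $\sigma:[s,T]\to\mathcal C$ measurable. We write $\cA_t:=\cA(\theta_t,\sigma_t)$. We denote by $\cK_s(R)$ the convex set of environments with $|\dot\theta_t|\le R(t-s)^{\nu-1}$.

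For $u\in\R^m$, let $\varphi^\theta_u$ be the time-one flow of $\sum_au_af_a(\cdot,\theta)$, and let $\sT^\theta_ug:=g\circ\varphi^\theta_u$. Since the fields commute, $u\mapsto\sT^\theta_u$ is a group and $\partial_{u_a}\sT^\theta_u=(f_a\cdot\nabla)\sT^\theta_u$. By Gronwall's lemma, for $j\ge1$,
\begin{equation}\label{eq:T}
|\sT^\theta_ug|_k\le Ce^{C|u|}|g|_k,\qquad\|\partial^j_{u,\theta}\sT^\theta_ug\|_{C^k}\le Ce^{C|u|}|g|_{k+j}.
\end{equation}
Given an environment and a continuous path $w$, put
\[
\cM_t(u):=(\partial_\theta\sT^{\theta_t}_u)\,\dot\theta_t+\cA_t\sT^{\theta_t}_u,\qquad\cL_t:=\sT^{\theta_t}_{w_{s,t}}\,\cM_t(-w_{s,t}).
\]
The operator $\cL_t$ is a vector field plus a sum of squares of vector fields. The latter are the images under the flow of the columns of $2^{-1/2}\partial_\theta f_a\Sigma_t^{1/2}$. All coefficients and their space derivatives are bounded by $Ce^{C|w_{s,t}|}$, with an extra factor $1+|\dot\theta_t|$ for the drift. So $\cL_t$ generates a diffusion $Y$, which solves an It\^o equation with Lipschitz coefficients, driven by an auxiliary Brownian motion. We call
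\[
X_t:=\varphi^{\theta_t}_{w_{s,t}}(Y_t)
\]
the \emph{motion driven by $w$ in the environment $\Theta$}. This is the Doss--Sussmann construction. The transition operators $Q_{r,t}$ of $Y$ and $P_{r,t}$ of $X$ are related by $P_{r,t}=\sT^{\theta_r}_{-w_{s,r}}Q_{r,t}\sT^{\theta_t}_{w_{s,t}}$.

If $w$ is smooth, the chain rule shows that $X$ has generator $\sum_a\dot w^a_tf_a(\cdot,\theta_t)\cdot\nabla+\cA_t$. In particular, $P_{r,t}$ does not depend on the base point $s$. Differentiating $P_{s,r}\sT^{\theta_r}_{w_{r,t}}$ in $r$ gives
\begin{equation}\label{eq:frozen}
P_{s,t}=\sT^{\theta_s}_{w_{s,t}}+\int_s^tP_{s,r}\,\cM_r(w_{r,t})\,dr.
\end{equation}
Both facts extend to continuous $w$, because the equation for $Y$ is stable under uniform convergence of $w$.

\begin{lem}\label{lem:P}
If $\Theta\in\cK_s(R)$, then
\[
|P_{r,t}g|_k+|Q_{r,t}g|_k\le C_R\,e^{C(1+N(w))}|g|_k,
\]
where $C$ does not depend on $R$. Moreover, for fixed $w$ and $q\ge2$,
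\begin{equation}\label{eq:modulus}
\E|X_{r,t}|^q\le C|w_{r,t}|^q+C_R\,e^{C(1+N(w))}(t-r)^{q\nu}.
\end{equation}
\end{lem}

\begin{proof}
Cut $[r,t]$ each time $w$ has moved by one from its value at the previous cut. This gives at most $N(w)+1$ intervals. On such an interval $I$, take the left end as base point. The usual moment bounds on the derivatives of a stochastic flow then bound the norm of $P$ by $C\exp(C\int_I(1+|\dot\theta|))$. Multiplying these bounds gives the claim for $P$. The claim for $Q$ follows from \eqref{eq:T} and $|w_{s,t}|\le N(w)+1$. For \eqref{eq:modulus}, take $r$ as base point, and use $|X_t-Y_t|\le C|w_{r,t}|$ and the Burkholder inequality for $Y$.
\end{proof}

\section{Analysis of the Limit Equation}\label{sec:limit}

\subsection{Regularity of the Mean}

Fix $p\in(1,1/(1-\nu))$, with conjugate exponent $p'$. Then $p<2$ and $1/p'<\nu$. Let
\[
\BB_s:=W^{1,p}([s,T];E)\times L^p([s,T];E'),\qquad\|\Theta\|:=|\theta_s|+\|\dot\theta\|_{L^p}+\|\sigma\|_{L^p}.
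\]
For $\beta\ge1$ and $e_t:=e^{-\beta(t-s)}$, we also use the equivalent norm
\[
\|\Theta\|_{(\beta)}:=\beta|\theta_s|+\|e\dot\theta\|_{L^p}+\beta^{1/2}\|e\sigma\|_{L^p}.
\]
Given a datum, let $\bar\sT_{s,t}$ be the average of $\sT^{\theta_s}_u$ under the Gaussian law with mean $\sm(s,t)$ and covariance $\sv(s,t)\mathrm{Id}$. Let $\bar\cM_{r,t}$ be the average of $\cM_r(u)$ under the Gaussian law with parameters $\sm(r,t)$, $\sv(r,t)$. Define $\psi_s(x,\omega,\Theta):=(\vartheta,\varsigma)$ by
\begin{equation}\label{eq:psi}
\vartheta_t:=\bar\sT_{s,t}h(x)+\int_s^tP_{s,r}\bar\cM_{r,t}h(x)\,dr,\qquad\varsigma_t:=P_{s,t}\bigl[\Gamma(\cdot,\theta_t)\bigr](x).
\end{equation}
Suppose that $\omega$ is the datum of $W$ and that $(x,\Theta)$ is $\cF_s$-measurable. Conditioning the integrand of \eqref{eq:frozen} on $\cF_r$ gives
\begin{equation}\label{eq:meaning}
\E_s\vartheta_t=\E_sP_{s,t}h(x).
\end{equation}
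Unlike $P_{s,t}h(x)$, the path $\vartheta$ is absolutely continuous.

Fix also $\Phi\in C^\infty_b(\R^{dJ})$ and times $s_1\le\dots\le s_J$. Let $\phi_s(x,\omega,\Theta)$ be the expectation of $\Phi(X_{s_1},\dots,X_{s_J})$ for the motion started from $x$ at time $s$, with $w$ fixed. The variables with $s_j<s$ are treated as parameters. The estimates below are uniform in these parameters and in the times $s_j$.

\begin{prop}\label{prop:psi}
Given $k$ and $J$, one can choose $C_0$ so that the following holds, with constants $C$ that may depend on $R$ and $\Phi$.
\begin{enumerate}[(a)]
\item For every environment,
\[
|\dot\vartheta_t|\le\Xi(\omega)\Bigl\{(t-s)^{\nu-1}+\int_s^t(t-r)^{\nu-1}|\dot\theta_r|\,dr\Bigr\}.
\]
\item For $\Theta\in\cK_s(R)$ there is a linear operator $D\psi_s(\Theta)$ on $\BB_s$, of norm at most $C\Xi(\omega)\beta^{-1/p'}$ for $\|\cdot\|_{(\beta)}$, such that, for all $\Theta'\in\cK_s(R)$,
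\[
\|\psi_s(\Theta')-\psi_s(\Theta)-D\psi_s(\Theta)(\Theta'-\Theta)\|\le C\,\Xi(\omega)\|\Theta'-\Theta\|^2.
\]
The same expansion holds for $\phi_s$, with a linear form $D\phi_s(\Theta)$.
\item Let $\Theta\in\cK_s(R)$, and let $\chi$ be any of $(t-s)^{1-\nu}\dot\vartheta_t$, $\varsigma_t$, $\phi_s$, $D\psi_s$, $D\phi_s$, the last two with their operator norms. As functions of $x$,
\[
\|\chi(\omega)\|_{C^k}\le C\,\Xi(\omega),\qquad\|\chi(\omega)-\chi(\omega')\|_{C^k}\le C\,\Xi(\omega)\Xi(\omega')\|\omega-\omega'\|_{[s]}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We say that an operator has \emph{size} $A$ if it loses a fixed number of derivatives and has norm at most $C_RA\,e^{C(1+N(w)+\|\omega\|_{[0]})}$, with $C$ independent of $R$. Only a bounded number of such operators are ever composed, and this fixes $C_0$.

\step1 If $\bar g$ is the Gaussian average of a function $g(u)$, then
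\[
\partial_t\bar g=\overline{\nabla g}\cdot\partial_t\sm+\tfrac12\overline{\Delta g}\,\partial_t\sv.
\]
By \eqref{eq:T}, $\partial_t\bar\sT_{s,t}$ has size $(t-s)^{\nu-1}$ and $\partial_t\bar\cM_{r,t}$ has size $(t-r)^{\nu-1}(1+|\dot\theta_r|)$. These two bounds do not involve $R$. Since $\bar\cM_{t,t}=\cA_t$, Fubini's theorem gives $\vartheta_s=h(x)$ and
\begin{equation}\label{eq:dot}
\dot\vartheta_t=\partial_t\bar\sT_{s,t}h(x)+P_{s,t}\cA_th(x)+\int_s^tP_{s,r}\,\partial_t\bar\cM_{r,t}h(x)\,dr.
\end{equation}
As $P$ is a contraction for the supremum norm, (a) follows.

\step2 For two pairs $(w,\Theta)$ and $(w',\Theta')$, It\^o's formula and the backward equation give
\begin{equation}\label{eq:duhamel}
Q'_{r,t}-Q_{r,t}=\int_r^tQ'_{r,u}(\cL'_u-\cL_u)Q_{u,t}\,du.
\end{equation}
For $\delta\Theta\in\BB_s$, set
\[
\mathsf j(t):=|\delta\dot\theta_t|+|\delta\sigma_t|,\qquad \mathsf u(t):=|\delta\theta_s|+\int_s^t\mathsf j(r)\,dr.
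\]
The operator $\cL_r$ is smooth in $\theta_r$ and linear in $(\dot\theta_r,\sigma_r)$. Its derivative $D\cL_r$ in the direction $\delta\Theta$ therefore has size $(r-s)^{\nu-1}\mathsf u(r)+\mathsf j(r)$. If $\delta\Theta=\Theta'-\Theta$ and $w'=w$, then $\cL'_r-\cL_r$ has the same size, and $\cL'_r-\cL_r-D\cL_r$ has this size multiplied by $\mathsf u(r)$. The same bounds hold for $\partial_t\bar\cM_{r,t}$, with an extra factor $(t-r)^{\nu-1}$.

Define $DQ_{r,t}:=\int_r^tQ_{r,u}D\cL_uQ_{u,t}\,du$. By Lemma \ref{lem:P} and two applications of \eqref{eq:duhamel}, $DQ_{r,t}$ and $Q'_{r,t}-Q_{r,t}$ have size $\mathsf u(t)$, and their difference has size $\mathsf u(t)^2$. The product rule gives the same for $P$. It gives the same for $\phi_s$, which is a composition of at most $J$ operators $P$ and of restrictions to diagonals.

We insert these bounds into \eqref{eq:psi} and \eqref{eq:dot}, and use $\int_s^t(t-r)^{\nu-1}(r-s)^{\nu-1}dr\le C(t-s)^{\nu-1}$. We obtain $D\vartheta_s=0$ and
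\begin{equation}\label{eq:Dpsi}
|D\dot\vartheta_t|\le C\Xi\Bigl\{(t-s)^{\nu-1}\mathsf u(t)+|\delta\sigma_t|+\int_s^t(t-r)^{\nu-1}\mathsf j(r)\,dr\Bigr\},\qquad|D\varsigma_t|\le C\Xi\,\mathsf u(t).
\end{equation}
The second order remainders obey the same bounds, multiplied by $\mathsf u(T)\le C\|\delta\Theta\|$. Since $t^{\nu-1}\in L^p$, the expansions in (b) follow.

\step3 Let $\|\delta\Theta\|_{(\beta)}\le1$. Then $\|e\mathsf j\|_{L^p}\le1$ and $\|e\,\delta\sigma\|_{L^p}\le\beta^{-1/2}$. The inequalities of H\"older and Young give
\[
\|e\mathsf u\|_\infty\le C\beta^{-1/p'},\qquad\|e\mathsf u\|_{L^p}\le C\beta^{-1}.
\]
They also bound the weighted $L^p$ norm of the convolution in \eqref{eq:Dpsi} by $C\beta^{-\nu}$. This proves the bound on the norm of $D\psi_s$.

\step4 By Lemma \ref{lem:P}, all these bounds hold for the derivatives in $x$ as well. This is the first half of (c). Each $\chi$ is built from time integrals of products of operators $Q$ and of explicit operators. We replace $\omega$ by $\omega'$ in one factor at a time. By \eqref{eq:T} and the mean value theorem, an explicit factor changes by its own size times $\|\omega-\omega'\|_{[s]}$, with the weights of both data. In particular, $\cL'_r-\cL_r$ has size $(r-s)^{\nu-1}\|\omega-\omega'\|_{[s]}$. By \eqref{eq:duhamel}, a factor $Q$ then changes by an operator of size $\|\omega-\omega'\|_{[s]}$. This is the second half of (c).
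\end{proof}

\subsection{Solving the Equation}

The next statement allows any joint law for the position and the datum. This freedom is needed for the forecasts.

\begin{prop}\label{prop:fixed}
Let $\pi$ be a law for $(x,\omega)$ with $\int|x|\,d\pi<\infty$ and $\int\Xi\,d\pi\le M$. Then
\[
\Psi(\Theta):=\int\psi_s(x,\omega,\Theta)\,d\pi
\]
has a unique fixed point $\Theta^\pi$ among environments. There are $R$ and $C$, depending on $\pi$ only through $M$, such that $\Theta^\pi\in\cK_s(R)$ and, for all $\Theta\in\cK_s(R)$,
\begin{equation}\label{eq:stab}
\|\Theta-\Theta^\pi\|\le C\|\Psi(\Theta)-\Theta\|,\qquad\|(\mathrm{Id}-D\Psi(\Theta))^{-1}\|\le C.
\end{equation}
\end{prop}

\begin{proof}
Splitting the integral at its midpoint, we find
\[
\int_s^t(t-r)^{\nu-1}e^{-\beta_0(t-r)}(r-s)^{\nu-1}dr\le C\beta_0^{-\nu}(t-s)^{\nu-1}.
\]
By Proposition \ref{prop:psi}(a), for large $\beta_0$ the map $\Psi$ preserves the closed convex set of environments with $|\dot\theta_t|\le2Me^{\beta_0(t-s)}(t-s)^{\nu-1}$. Iterating the inequality in (a) shows that every fixed point belongs to this set. Take $R:=2Me^{\beta_0T}$. By Proposition \ref{prop:psi}(b), for large $\beta$ the operator $D\Psi$ has norm at most $1/2$ for $\|\cdot\|_{(\beta)}$ throughout $\cK_s(R)$. Integrating along segments, we see that $\Psi$ is a contraction there, and all claims follow.
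\end{proof}

\begin{defn}\label{def:sol}
Let $X_0$ be square integrable and independent of $W$. A process $X$ with marginal laws $\mu_t$ solves the limit equation with parameters $(\eps,z,\alpha,\lambda)$ if two conditions hold. First, $\theta_t:=\mu_t(h)$ is absolutely continuous. Second, given $(X_0,W)$, the process $X$ is the motion driven by $W$ in the environment $(\theta,\sigma)$, where $\sigma_t:=\mu_t(\Gamma(\cdot,\theta_t))$.
\end{defn}

By \eqref{eq:AQ}, the parameters $(0,1,1,\lambda)$ give a meaning to \eqref{eq:limit}. The parameters $(0,0,0,1)$ give the nonlinear diffusion with generator $\frac12\cQ^{\mu_t}$.

\begin{thm}\label{thm:wp}
The limit equation has a solution, which is unique in law jointly with $(X_0,W)$. If $X$ and $X'$ have parameters $(\eps,z,\alpha,\lambda)$ and $(0,z',\alpha',\lambda')$, and the same initial law, then
\[
\bigl|\E\Phi(X_{s_1},\dots,X_{s_J})-\E\Phi(X'_{s_1},\dots,X'_{s_J})\bigr|\le C\bigl(\eps^\nu+|z-z'|+|\alpha-\alpha'|+|\lambda-\lambda'|\bigr).
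\]
\end{thm}

\begin{proof}
By \eqref{eq:meaning}, solutions correspond to fixed points of $\Psi$ for $s=0$ and $\pi$ the law of $(X_0,\omega)$. Lemma \ref{lem:noise}(a) and Proposition \ref{prop:fixed} give existence and uniqueness. By Lemma \ref{lem:noise}(c), Proposition \ref{prop:psi}(c) and the form of $\Gamma$, the maps $\Psi$ for the two sets of parameters differ on $\cK_0(R)$ by at most the right-hand side. By \eqref{eq:stab}, so do their fixed points. We conclude with Proposition \ref{prop:psi} applied to $\phi_0$.
\end{proof}

\section{Particle System and Propagation of Chaos}\label{sec:particles}

\subsection{The Two Limits}

\begin{thm}\label{thm:main}
Suppose that
\begin{enumerate}[(a)]
\item $0<H<1/4$ and the \textbf{\textsf{Regularity assumptions}} hold;
\item the $X^i_0$ are independent, identically distributed, square integrable, and independent of the drivers;
\item $(X^i)_{i\le n}$ solves \eqref{eq:system} with $\eps=\eps_n\to0$, and $\lambda_n$ is given by \eqref{eq:lambda}.
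\end{enumerate}
Consider the following two regimes.
\begin{enumerate}[(i)]
\item $\lambda_n\to\lambda\in[0,\infty)$. Set $\widetilde X^i_t:=X^i_t$ and $r_n:=|\lambda_n-\lambda|$, and let $X$ solve \eqref{eq:limit}.
\item $\lambda_n\to\infty$, and $n\ge\eps_n^{-\gamma_0}$ for some $\gamma_0>0$. Set $\widetilde X^i_t:=X^i_{t/\lambda_n}$ and $r_n:=\lambda_n^{-H}$, and let $X$ be the nonlinear diffusion with generator $\frac12\cQ^{\mu_t}$.
\end{enumerate}
In both regimes, $\frac1n\sum_i\delta_{\widetilde X^i}$ converges in probability to the law of $X$ on $C([0,T];\R^d)$. For each $k$, the tuple $(\widetilde X^1,\dots,\widetilde X^k)$ converges in law to $k$ independent copies of $X$. Moreover, there is $\delta>0$ such that, for every $\Phi\in C_b^\infty(\R^{dJ})$ and all $s_1,\dots,s_J\in[0,T]$,
\begin{equation}\label{eq:rate}
\E\Bigl|\frac1n\sum_{i=1}^n\Phi(\widetilde X^i_{s_1},\dots,\widetilde X^i_{s_J})-\E\Phi(X_{s_1},\dots,X_{s_J})\Bigr|\le C_\Phi\,(\eps_n^\delta+r_n).
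\end{equation}
\end{thm}

\begin{rem}\rm
The drivers can be added to the state as extra coordinates, so in (i) the convergence holds jointly with them. For example, let $d=m=1$, $V=0$ and $F(x,\mu)=g(\int y\,\mu(dy))$, and put $\theta=\E X_0$. The limit in (i) is
\[
X_t=X_0+g(\theta)W_t+\sqrt\lambda\,g(\theta)g'(\theta)B'_t,
\]
where $B'$ is a Brownian motion independent of $(X_0,W)$.
\end{rem}

We prove both regimes together, by studying
\begin{equation}\label{eq:general}
\dot X^i_t=\alpha f_0(X^i_t,\theta^n_t)+\sum_{a=1}^mf_a(X^i_t,\theta^n_t)\dot W^{i,a}_t,\qquad\theta^n_t:=\langle h(X^\bullet_t)\rangle .
\end{equation}
The $W^i$ have parameters $(\eps,z)$ and are built from independent Brownian motions $B^i$. Their data are denoted by $\omega^i$. Until the last step of the proof, we assume that $\eps$ is small and that, for a fixed $\gamma\in(0,1)$,
\begin{equation}\label{eq:standing}
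n_*:=z^4\eps^{4H-1}\ge\eps^{-\gamma},\qquad\lambda:=\mathfrak c\,n_*/n\le\Lambda.
\end{equation}
Set
\[
\eta:=\gamma\nu/5,\qquad\kappa:=\eps^\eta,\qquad\bar\kappa:=\kappa^{9/10},
\]
and fix an integer $K\ge3/\eta$. Choose the window length $\ell=T2^{-J_0}$, with $J_0$ an integer, so that $\kappa^4/2<n_*\ell\le\kappa^4$. Put $t_k:=k\ell$. Then
\begin{equation}\label{eq:scales}
\ell^\nu\le\kappa^5,\qquad\frac1n\le C\kappa^5,\qquad\frac1n\le C\,\frac{\ell}{\kappa^4},\qquad\eps^{H-1}\bar\kappa^K\le\bar\kappa.
\end{equation}
We use Proposition \ref{prop:psi} with $K+4$ derivatives.

\subsection{Expansion on One Window}

Consider independent copies of one coordinate of $W$, indexed by letters. For a word $\tau$, let $\WW^\tau_{r,t}$ be the corresponding iterated integral over $[r,t]$, the first letter carrying the earliest time. For distinct letters $\imath,\jmath$, set
\[
\mathsf e(\imath\jmath\imath\jmath):=1,\qquad\mathsf e(\imath\jmath\jmath\imath):=-1,
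\]
and set $\mathsf e(\tau):=0$ for all other words. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:sig}
Let $I$ be a window, $1\le|\tau|\le K+1$ and $q<\infty$.
\begin{enumerate}[(a)]
\item $\bigl\|\sup_{[r,t]\subset I}|\WW^\tau_{r,t}|\bigr\|_q\le C\bar\kappa^{|\tau|}$.
\item If $|\tau|\le4$, then $\E\WW^\tau_I=\frac12\lambda n\ell\,\mathsf e(\tau)+O(\ell^\nu)$.
\item Add to each path an absolutely continuous path, not necessarily independent of the others, whose variation on $I$ is $O(\ell^\nu)$ in every $L^q$. Then (a) remains true, and $\WW^\tau_I$ changes by $O(\ell^\nu)$ in every $L^q$.
\end{enumerate}
\end{lem}

The \emph{forecast} at time $t_k$ is the fixed point $\Theta_k$ on $[t_k,T]$ that Proposition \ref{prop:fixed} associates with
\[
\pi_k:=\frac1n\sum_{i=1}^n\delta_{X^i_{t_k}}\otimes\mathrm{Law}(\omega^i\,|\,\cF_{t_k}).
\]
It is $\cF_{t_k}$-measurable, as a limit of Picard iterates. Fix $k$, and put $s:=t_k$ and $s':=t_{k+1}$. Let $P^i$ be the transition operators of the motion driven by $W^i$ in the environment $\Theta_k$. For random functions $\chi^1,\dots,\chi^n$ on $\R^d$, we compare the true and the forecast averages
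\[
[\chi]^+:=\langle\chi^\bullet(X^\bullet_{s'})\rangle,\qquad[\chi]^-:=\bigl\langle\E_s\bigl[P^\bullet_{s,s'}\chi^\bullet(X^\bullet_s)\bigr]\bigr\rangle.
\]
The $\chi^i$ take values in a Hilbert space or in $\BB_{s'}^*$, which is a product of $E$ and of Hilbert-valued $L^{p'}$ spaces with $p'>2$. In these spaces, martingale differences satisfy $\|\sum_j d_j\|_2^2\le C\sum_j\|d_j\|_2^2$; see \cite{Pisier}.

\begin{prop}\label{prop:window}
Let each $\chi^i$ be measurable with respect to $\cF_s$ and the increments of $B^i$ on $[s,s']$. Write $\chi^i_0:=\E_s\chi^i$ and $\chi^i_1:=\chi^i-\chi^i_0$. Assume that $|\chi^i|_{K+4}$ and $\ell^{-\nu}\|\chi^i_1\|_{C^{K+4}}$ have $L^4$ norm at most one. Then $\Delta:=[\chi]^+-[\chi]^-$ satisfies
\[
\|\E_s\Delta\|_2\le C\ell\sqrt\kappa,\qquad\|\Delta\|_2\le C\sqrt{\ell\kappa}.
\]
\end{prop}

\begin{proof}
Here $O(A)$ is a random variable of $L^2$ norm at most $CA$, uniformly in the particle labels. When the test function has deterministic bounds, the estimates of Steps 1 and 2 hold in every $L^q$.

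\step1 \emph{Expansion of the particles.} We define functions $g_\tau(x_0,\dots,x_{K+1},\theta)$, indexed by words $\tau$ in letters $(l,a)$. The index $l$ is called a slot. Start from $g_\emptyset:=\chi^i(x_0)$. If $\tau$ has length $j$, set
\[
g_{(l,a)\tau}:=f_a(x_l,\theta)\cdot\nabla_{x_l}g_\tau\quad(0\le l\le j),\qquad g_{(j+1,a)\tau}:=\partial_\theta g_\tau\,c_a(x_{j+1},\theta).
\]
Only words built in this way are used. A word of length $j$ involves only the slots $0,\dots,j$.

For labels $\mathbf j=(i,j_1,\dots,j_{K+1})$, with $j_0:=i$, let $\WW^{\tau,\mathbf j}$ be the iterated integral in which the letter $(l,a)$ stands for $W^{j_l,a}$. Let $\av$ denote the uniform average over $j_1,\dots,j_{K+1}$. For $t\in[s,s']$, consider
\[
S^i_r:=\sum_{|\tau|\le K}\av\ g_\tau(X^{j_0}_r,\dots,X^{j_{K+1}}_r,\theta^n_r)\,\WW^{\tau,\mathbf j}_{r,t},\qquad r\in[s,t],
\]
so that $S^i_t=\chi^i(X^i_t)$. We differentiate in $r$, using
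\[
\dot\theta^n_r=\sum_a\langle c_a(X^\bullet_r,\theta^n_r)\dot W^{\bullet,a}_r\rangle+(\text{a bounded term}),\qquad \partial_r\WW^{(l,a)\tau,\mathbf j}_{r,t}=-\dot W^{j_l,a}_r\,\WW^{\tau,\mathbf j}_{r,t}.
\]
The terms containing $\dot W$ cancel in pairs, except those of the form $g_{(l,a)\tau}\dot W^{j_l,a}_r\WW^{\tau,\mathbf j}_{r,t}$ with $|\tau|=K$. These are $O(\eps^{H-1}\bar\kappa^K)=O(\bar\kappa)$. The drift terms with $\tau\ne\emptyset$ are also $O(\bar\kappa)$, by Lemma \ref{lem:sig}(a). Hence
\[
\chi^i(X^i_t)=S^i_s+\int_s^t\alpha f_0(X^i_r,\theta^n_r)\cdot\nabla\chi^i(X^i_r)\,dr+O(\ell\bar\kappa).
\]
The bounds are uniform in $t$. Taking the identity as test function, we get
\begin{equation}\label{eq:osc}
\Bigl\|\sup_{t\in[s,s']}|X^i_{s,t}|\Bigr\|_q\le C\bar\kappa\qquad\text{for all }q<\infty.
\end{equation}
The same bound follows for $\theta^n$, so we may freeze the drift. For $t=s'$,
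\begin{equation}\label{eq:plus}
\chi^i(X^i_{s'})=S^i_s+\ell\,\alpha f_0(X^i_s,\theta^n_s)\cdot\nabla\chi^i(X^i_s)+O(\ell\bar\kappa).
\end{equation}

\step2 \emph{Expansion of the forecast.} Write $\Theta_k=(\theta,\sigma)$. Put $W^{j,0}:=W^j$. For $l\ge1$, build $W^{j,l}$ from the past of $B^j$ before $s$ and from fresh increments after $s$. Let $\bar X^{j,l}$ be the motion driven by $W^{j,l}$ in $\Theta_k$, started from $X^j_s$. The auxiliary Brownian motions are taken independent. Let $\E'$ integrate out the fresh increments and the auxiliary Brownian motions. By \eqref{eq:meaning} and the fixed point property, for each $l\ge1$,
\begin{equation}\label{eq:thetadot}
\dot\theta_r=\frac1n\sum_{j=1}^n\E'\Bigl[\sum_ac_a(\bar X^{j,l}_r,\theta_r)\dot W^{j,l,a}_r+\cA_rh(\bar X^{j,l}_r)\Bigr].
\end{equation}

Let $\hat W^{j,l}$ be built from the same increments after $s$ as $W^{j,l}$, and from a fresh past. The $\hat W^{j,l}$ are independent copies of $W$, and they are independent of $\cF_s$. On the window, $W^{j,l}-\hat W^{j,l}$ has the increments of a difference of two conditional means. Its variation is therefore $O(\ell^\nu)$ in every $L^q$, by Lemma \ref{lem:noise}(a). So Lemma \ref{lem:sig}(c) applies to iterated integrals of the $W^{j,l}$.

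Define $\bar S^i_r$ like $S^i_r$, with $\bar X^{j_l,l}$ and $W^{j_l,l}$ in slot $l$, and with $\theta$ in place of $\theta^n$. Call its iterated integrals $\bar\WW^{\tau,\mathbf j}$. We differentiate $\E'\bar S^i_r$ with It\^o's formula. For a word of length $j$, we use \eqref{eq:thetadot} with $l=j+1$. That slot is independent of the slots $0,\dots,j$ under $\E'$, so the cancellations of Step 1 occur again. The martingale terms vanish under $\E'$. Since $\sigma$ is bounded, we obtain
\[
P^i_{s,t}\chi^i(X^i_s)=\E'\bar S^i_s+\int_s^tP^i_{s,r}\cA_r\chi^i(X^i_s)\,dr+O(\ell\bar\kappa).
\]
In particular, $P^i_{s,t}g(X^i_s)=g(X^i_s)+O(\bar\kappa)$ for any test function $g$ with $K+2$ bounded derivatives. With $g=h$ and $g=\Gamma(\cdot,\theta_s)$, this gives $|\theta_{s,r}|+|\sigma_{s,r}|=O(\bar\kappa)$ in every $L^q$. With $g=\cA_s\chi^i$, it allows us to freeze the integrand. Thus, for $t=s'$,
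\begin{equation}\label{eq:minus}
P^i_{s,s'}\chi^i(X^i_s)=\E'\bar S^i_s+\ell\,\cA_s\chi^i(X^i_s)+O(\ell\bar\kappa).
\end{equation}
Here $\theta_s=\theta^n_s$ and $\cA_s=\alpha f_0\cdot\nabla+\frac\lambda2\cQ^{\mu^n_s}$, by \eqref{eq:AQ}.

\step3 \emph{The collision operator.} By \eqref{eq:plus} and \eqref{eq:minus},
\begin{equation}\label{eq:mean}
\E_s\Delta=\bigl\langle\E_s(S^\bullet_s-\bar S^\bullet_s)\bigr\rangle-\frac{\lambda\ell}2\bigl\langle\cQ^{\mu^n_s}\chi^\bullet_0(X^\bullet_s)\bigr\rangle+O(\ell\bar\kappa).
\end{equation}
The sums $S^i_s$ and $\bar S^i_s$ have the same coefficients $g_\tau$, and the empty word cancels. If the labels in $\mathbf j$ are distinct, the corresponding terms have the same conditional law. The remaining $\mathbf j$ form a fraction $O(1/n)$ of all choices. So the part $\chi_1$ contributes $O(\ell^\nu/n)$, and the words of length at least five contribute $O(\bar\kappa^5/n)$.

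For the part $\chi_0$ the coefficients are $\cF_s$-measurable, and we apply Lemma \ref{lem:sig}(b) and (c) to the shorter words. We get
\begin{equation}\label{eq:diff}
\E_s(S^i_s-\bar S^i_s)=\frac{\lambda n\ell}2\,(\mathcal Z-\bar{\mathcal Z})+O\Bigl(\frac{\ell^\nu+\bar\kappa^5}n\Bigr),
\end{equation}
where, with $g_\tau$ built from $\chi^i_0$,
\[
\mathcal Z:=\sum_{|\tau|=4}\av\,g_\tau\,\mathsf e(\tau,\mathbf j),\qquad\bar{\mathcal Z}:=\sum_{|\tau|=4}\av\,g_\tau\,\mathsf e(\tau).
\]
In $\mathsf e(\tau,\mathbf j)$, each letter $(l,a)$ is replaced by $(j_l,a)$.

We compute these two quantities at an arbitrary configuration $(x^1,\dots,x^n)$. On $\R^{dn}$, consider the vector fields $\mathsf F_{j,a}:=f_a(x^j,\langle h(x^\bullet)\rangle)\cdot\nabla_{x^j}$. The recursion for $g_\tau$ is the chain rule for products of these fields. Therefore
\[
\mathcal Z=\sum_{\imath\ne\jmath}(\mathsf F_\imath\mathsf F_\jmath\mathsf F_\imath\mathsf F_\jmath-\mathsf F_\imath\mathsf F_\jmath\mathsf F_\jmath\mathsf F_\imath)\chi^i_0(x^i)=\sum_{\{\imath,\jmath\}}[\mathsf F_\imath,\mathsf F_\jmath]^2\chi^i_0(x^i),
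\]
where the last sum runs over unordered pairs of letters. Since the $f_a(\cdot,\theta)$ commute,
\[
[\mathsf F_{j,b},\mathsf F_{j',a}]=\frac1n\bigl(G_{ab}(x^{j'},x^j)\cdot\nabla_{x^{j'}}-G_{ba}(x^j,x^{j'})\cdot\nabla_{x^j}\bigr).
\]
Only pairs involving the particle $i$ act on $\chi^i_0(x^i)$. The pairs with $j=j'=i$ contribute $O(n^{-2})$ in total. So do the terms in which a derivative falls on $\langle h(x^\bullet)\rangle$. Hence, with $\mu$ the empirical measure of the configuration,
\[
\mathcal Z=\frac1n\,\cQ^{\mu}\chi^i_0(x^i)+O(n^{-2}).
\]

Next, $\bar{\mathcal Z}-\mathcal Z=O(1/n)$, since only coinciding labels contribute to the difference. So $\bar{\mathcal Z}=O(1/n)$. But $\bar{\mathcal Z}$ depends on the configuration only through $x^i$ and $\mu$. Repeating each point $L$ times leaves it unchanged and replaces $n$ by $nL$. Letting $L\to\infty$, we find $\bar{\mathcal Z}=0$.

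The main term of \eqref{eq:diff} therefore cancels the collision term in \eqref{eq:mean}. By \eqref{eq:scales},
\[
\|\E_s\Delta\|_2\le C\Bigl(\ell\bar\kappa+\frac\ell n+\frac{\ell^\nu+\bar\kappa^5}n\Bigr)\le C\ell\sqrt\kappa.
\]

\step4 \emph{Fluctuations.} By \eqref{eq:plus}, it remains to bound $\langle S^\bullet_s\rangle-\E_s\langle S^\bullet_s\rangle$, up to an error $O(\ell)$. Given $\cF_s$, the noises attached to different labels are independent. Revealing them one at a time gives the Efron--Stein bound
\[
\|S-\E_sS\|_2^2\le C\sum_j\|S-S^{(j)}\|_2^2,
\]
where $S^{(j)}$ has the noise of label $j$ resampled. A given label occurs in a fraction $O(1/n)$ of the tuples $\mathbf j$. So an average over $\mathbf j$ of terms that are $O(A)$ fluctuates by $O(An^{-1/2})$.

This gives $O(\ell^\nu n^{-1/2})$ for the part $\chi_1$, and for the words of length one. It gives $O(\bar\kappa^3n^{-1/2})$ for the words of length at least three. For $\chi_0$, the empty word does not fluctuate, and only two types of words of length two have nonzero coefficients.

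The words $(0,b)(0,a)$ have coefficients that are symmetric in $(a,b)$, by commutation. Their sum only involves the products $W^{i,a}_{s,s'}W^{i,b}_{s,s'}=O(\ell^\nu)$, and it fluctuates by $O(\ell^\nu n^{-1/2})$.

The words $(2,b)(0,a)$ give sums of the form $n^{-2}\sum_{i,j}g_{ij}\int W^{j,b}\,dW^{i,a}$, with $\cF_s$-measurable $g_{ij}$. The diagonal is $O(1/n)$. Off the diagonal, we replace each $W^j$ by $\hat W^{j,0}$. By Lemma \ref{lem:sig}(c), this changes the fluctuation by $O(\ell^\nu n^{-1/2})$. The new terms are centred in each of their two noises. Resampling one noise then changes the sum by $O(n^{-3/2})$, by the martingale inequality. So this sum is $O(1/n)$.

Altogether, by \eqref{eq:scales},
\[
\|\Delta-\E_s\Delta\|_2\le C\Bigl(\frac{\ell^\nu+\bar\kappa^3}{\sqrt n}+\frac1n+\ell\Bigr)\le C\sqrt{\ell\kappa}.\qedhere
\]
\end{proof}

\subsection{Summation over the Windows}

\begin{proof}[Proof of Theorem \ref{thm:main}]
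We work under \eqref{eq:standing}, and first take the times $s_j$ on the grid. The forecast of the observable $\Phi$ is
\[
U_k:=\bigl\langle\E_{t_k}\,\phi_{t_k}(X^\bullet_{t_k},\omega^\bullet,\Theta_k)\bigr\rangle,
\]
where the parameters of $\phi_{t_k}$ are the past positions of the particle considered. We have $|U_k|\le\|\Phi\|_\infty$. Once $t_k\ge s_J$, the forecast equals $\langle\Phi(X^\bullet_{s_1},\dots,X^\bullet_{s_J})\rangle$.

\step1 \emph{Good events.} Let $M:=1+\sup_{\eps,z}\E\,\Xi(\omega)$, and
\[
\cG_k:=\bigl\{\langle\E_{t_k}\Xi(\omega^\bullet)\rangle\le M\bigr\}\in\cF_{t_k}.
\]
The summands are independent and identically distributed, with bounded moments of all orders. Rosenthal's inequality gives $\PP(\cG_k^c)\le Cn^{-4}$. By \eqref{eq:scales}, $\ell\ge n^{-2}/C$, so $\PP(\cG_k^c)\le C\ell^2$. On $\cG_k$ we have $\Theta_k\in\cK_{t_k}(R)$, with $R$ given by Proposition \ref{prop:fixed}.

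\step2 \emph{The forecast is almost a martingale.} We claim that
\begin{equation}\label{eq:almost}
U_{k+1}-U_k=\xi_k+\xi'_k,\qquad\E_{t_k}\xi_k=0,\qquad\|\xi_k\|_2\le C\sqrt{\ell\kappa},\qquad\|\xi'_k\|_1\le C\ell\sqrt\kappa,
\end{equation}
with $\xi_k$ measurable with respect to $\cF_{t_{k+1}}$.

Put $s:=t_k$ and $s':=t_{k+1}$. Let $\Theta^+:=\Theta_{k+1}$, and let $\Theta^-$ be the restriction of $\Theta_k$ to $[s',T]$. Write $\psi^i(x,\Theta):=\E_{s'}\psi_{s'}(x,\omega^i,\Theta)$, and define $\phi^i$ in the same way. By \eqref{eq:meaning} and the Markov property of the motion,
\[
\Theta^\pm=[\psi(\Theta^\pm)]^\pm,\qquad U_k=[\phi(\Theta^-)]^-,\qquad U_{k+1}=[\phi(\Theta^+)]^+ .
\]
Both $[\psi(\cdot)]^-$ and $[\psi(\cdot)]^+$ are maps of the type studied in Proposition \ref{prop:fixed}. They satisfy the bound $M$ on $\cG_k$ and on $\cG_{k+1}$, respectively.

On $\cG_k$, introduce the $\cF_s$-measurable linear form
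\[
\Pi:=[D\phi(\Theta^-)]^-\bigl(\mathrm{Id}-[D\psi(\Theta^-)]^-\bigr)^{-1}\in\BB^*_{s'},
\]
whose norm is at most $C$. Set
\[
\chi^i(x,\Theta):=\phi^i(x,\Theta)+\Pi\bigl(\psi^i(x,\Theta)-\Theta\bigr).
\]
Then $[\chi(\Theta^-)]^-=U_k$ and $[\chi(\Theta^+)]^+=U_{k+1}$, and $\Pi$ was chosen so that $[D\chi(\Theta^-)]^-=0$. Denote by $\Delta(\chi)$, $\Delta(D\chi)$ and $\Delta(\psi)$ the differences $[\,\cdot\,]^+-[\,\cdot\,]^-$ of these functions, evaluated at $\Theta^-$. On $\cG_k\cap\cG_{k+1}$, the stability estimate \eqref{eq:stab} gives
\[
\|\Theta^+-\Theta^-\|\le C\|\Delta(\psi)\|.
\]
Expanding $[\chi(\cdot)]^+$ at $\Theta^-$ with Proposition \ref{prop:psi}(b), we get on the same event
\begin{equation}\label{eq:newton}
|U_{k+1}-U_k-\Delta(\chi)|\le C\|\Delta(D\chi)\|\,\|\Delta(\psi)\|+C\|\Delta(\psi)\|^2 .
\end{equation}

We now apply Proposition \ref{prop:window}, after multiplying all test functions by $\mathbf 1_{\cG_k}$. Replacing $\omega^i$ by its version resampled on $[s,s']$ turns $\E_{s'}$ into $\E_s$. So Proposition \ref{prop:psi}(c) and Lemma \ref{lem:noise}(a) and (b) give the hypotheses, up to a constant factor, for the following functions:
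\begin{itemize}
\item the scalar function $\chi$ and the $\BB^*_{s'}$-valued function $D\chi$;
\item the components $\vartheta_{s'}=h$, $(t-s')^{1-\nu}\dot\vartheta_t$ and $\varsigma_t$ of $\psi$, for each $t$.
\end{itemize}
Since $p\le2$, Minkowski's inequality combines the componentwise bounds into a bound on $\|\Delta(\psi)\|$. Thus, on $\cG_k$, the three differences have $L^2$ norm at most $C\sqrt{\ell\kappa}$, and $\E_s\Delta(\chi)$ has $L^2$ norm at most $C\ell\sqrt\kappa$.

Take $\xi_k:=\mathbf 1_{\cG_k}(\Delta(\chi)-\E_s\Delta(\chi))$. By \eqref{eq:newton}, the contribution of $\cG_k\cap\cG_{k+1}$ to $\|\xi_k'\|_1$ is at most $C\ell\sqrt\kappa$. On the complement, $|\xi'_k|\le C+|\xi_k|$, and this contributes at most $C\ell^2+C\ell\|\xi_k\|_2$. The claim follows.

\step3 \emph{Finite-dimensional marginals.} Summing \eqref{eq:almost} over the $T/\ell$ windows gives
\[
\E\bigl|\langle\Phi(X^\bullet_{s_1},\dots,X^\bullet_{s_J})\rangle-U_0\bigr|\le C\sqrt\kappa.
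\]
Let $\bar X$ solve the limit equation with parameters $(\eps,z,\alpha,\lambda)$, and let $\bar\Theta$ be its environment. The difference $\langle\E_0\psi_0(X^\bullet_0,\omega^\bullet,\bar\Theta)\rangle-\bar\Theta$ is an average of independent centred variables. Arguing componentwise as above, we see that its norm in $\BB_0$ is $O(n^{-1/2})$ in $L^2$. By \eqref{eq:stab}, the same holds for $\Theta_0-\bar\Theta$ on $\cG_0$. Proposition \ref{prop:psi} and the variance bound for $\langle\E_0\phi_0(X_0^\bullet,\omega^\bullet,\bar\Theta)\rangle$ then give
\begin{equation}\label{eq:fdd}
\E\bigl|\langle\Phi(X^\bullet_{s_1},\dots,X^\bullet_{s_J})\rangle-\E\Phi(\bar X_{s_1},\dots,\bar X_{s_J})\bigr|\le C\sqrt\kappa .
\end{equation}
By \eqref{eq:osc} and \eqref{eq:modulus}, moving the times to the grid costs at most $C(\bar\kappa+\ell^\nu)$. So \eqref{eq:fdd} holds for arbitrary times.

\step4 \emph{Tightness.} Take $\Phi(x,y):=(1-e^{-|x-y|^2})^q$ with an integer $q\ge1/\nu$, and grid times $s=t_k<t$. By \eqref{eq:modulus} and Step 1, $\E U_k\le C(t-s)^2$. Summing the expectations in \eqref{eq:almost} between $s$ and $t$, and using exchangeability, we get
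\[
\E\Phi(X^1_s,X^1_t)\le C(t-s)^2+C\sqrt\kappa\,(t-s).
\]
Consider the event that, for some $j$ with $j_0\le j\le J_0$, some dyadic interval of length $T2^{-j}$ carries an increment of $X^1$ larger than $j^{-2}$. Its probability is at most
\[
C\sum_{j\ge j_0}j^{4q}2^{-j}+C\sqrt\kappa\,J_0^{4q+1}.
\]
The last term tends to zero with $\eps$, because $J_0\le C|\log\eps|$. By \eqref{eq:osc} with a large exponent, the probability that $X^1$ oscillates by more than $\bar\kappa^{1/2}$ in some window also tends to zero. Outside these two events, chaining bounds the modulus of continuity of $X^1$ at scale $T2^{-j_0}$ by $C/j_0+C\bar\kappa^{1/2}$. So the laws of $X^1$ are tight along any sequence with $\eps\to0$ that satisfies \eqref{eq:standing}.

\step5 \emph{The two regimes.} In regime (i), take $z=\alpha=1$ and $\gamma=1-4H$. Then \eqref{eq:standing} holds with collision rate $\lambda_n$.

In regime (ii), self-similarity shows that $(\widetilde X^i)_i$ has the law of the solution of \eqref{eq:general} with
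\[
\eps=\lambda_n\eps_n=\mathfrak c\,\eps_n^{4H}/n,\qquad z=\lambda_n^{-H},\qquad\alpha=\lambda_n^{-1}.
\]
For these values $n_*=n/\mathfrak c$, so the collision rate is one. Since $1/\eps\le Cn^{1+4H/\gamma_0}$, condition \eqref{eq:standing} holds for some $\gamma>0$ and all large $n$.

In both regimes, \eqref{eq:fdd} and Theorem \ref{thm:wp} give \eqref{eq:rate}. By Step 4 and \cite[Proposition 2.2]{Sznitman}, the laws of the empirical measures on path space are tight. Applying \eqref{eq:rate} to a countable determining family identifies every limit point with the law of $X$. The same proposition of \cite{Sznitman} gives the convergence of $k$ particles.
\end{proof}

\section{The Homogeneous Landau Equation}\label{sec:landau}

Let $b_1,\dots,b_L:\R^d\times\R^d\to\R^d$ be Fourier transforms of measures with moments of all orders. Give each particle a velocity $v^i$, a phase $\phi^i$ and one scalar driver. Consider
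\begin{equation}\label{eq:model}
\dot\phi^i_t=\dot W^i_t,\qquad\dot v^i_t=\frac1n\sum_{j=1}^n\sum_{k=1}^L\frac{\sqrt2}k\,b_k(v^i_t,v^j_t)\cos\bigl(k(\phi^i_t-\phi^j_t)\bigr)\,\dot W^i_t.
\end{equation}
The initial velocities are independent and square integrable, with a common law. The initial phases are independent, uniform on $[0,2\pi]$, and independent of the velocities. If the empirical measure is formally replaced by its limit, the cosines average out and the velocities do not move. The true limit is different.

\begin{cor}\label{cor:landau}
In regime (i), the empirical measure of the velocities converges in probability to a weak solution $(\rho_t)$ of
\begin{equation}\label{eq:binary}
\frac d{dt}\rho_t(g)=\frac\lambda2\sum_{k=1}^L\iint\bigl(b_k(v,v')\cdot\nabla_v+b_k(v',v)\cdot\nabla_{v'}\bigr)^2g(v)\,\rho_t(dv)\rho_t(dv').
\end{equation}
In regime (ii), the same holds on the time scale $1/\lambda_n$, with $\lambda=1$.

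In particular, let $d=L=3$ and $b_k(v,v')=\zeta(v-v')\,e_k\times(v-v')$, where $\zeta$ is a radial Schwartz function. Then \eqref{eq:binary} is the Landau equation
\[
\partial_t\rho=\frac\lambda2\,\nabla\cdot\int a(v-v')\bigl(\rho(v')\nabla\rho(v)-\rho(v)\nabla\rho(v')\bigr)dv',\qquad a(u)=\zeta(u)^2\bigl(|u|^2\mathrm{Id}-u\otimes u\bigr).
\]
\end{cor}

\begin{proof}
System \eqref{eq:model} satisfies the \textbf{\textsf{Regularity assumptions}} with $m=1$, so Theorem \ref{thm:main} applies. Modulo $2\pi$, its law is invariant under a common rotation of the phases. The limit $\mu_t$ is deterministic, so modulo $2\pi$ it is the product of a law $\rho_t$ and of the uniform law. Hence $F(\cdot,\mu_t)\cdot\nabla=\partial_\phi$ for all $t$. The vector $G$ in \eqref{eq:Q} then has no phase component, and its velocity component is $\sqrt2\sum_kb_k(v,v')\sin(k(\phi-\phi'))$. Thus
\[
Z=\sum_{k=1}^L\sqrt2\,\sin\bigl(k(\phi-\phi')\bigr)\bigl(b_k(v,v')\cdot\nabla_v+b_k(v',v)\cdot\nabla_{v'}\bigr).
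\]
The functions $\sqrt2\sin(k(\phi-\cdot))$ are orthonormal for the uniform law. On functions of $v$, the operator $\cQ^{\mu_t}$ is therefore the sum of squares in \eqref{eq:binary}, integrated against $\rho_t(dv')$. It does not depend on the phase. The flow $\varphi^{\theta_t}_u$ is the translation of the phase by $u$, for every $t$. So the limit velocity is a diffusion with generator $\frac\lambda2\cQ^{\mu_t}$, which proves \eqref{eq:binary}.

In the particular case, each $b_k$ is an odd divergence-free function of $v-v'$, and $\sum_kb_k\otimes b_k=a$. The integrand of \eqref{eq:binary} becomes $a(v-v'):\nabla^2g(v)+2(\operatorname{div}a)(v-v')\cdot\nabla g(v)$. This is the weak form of the Landau equation.
\end{proof}

\appendix
\section{Gaussian Estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:noise}}

\step1 For $t>0$ and $j\le2$, considering separately $t\le2\eps$ and $t>2\eps$ gives
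\[
|\sk_\eps^{(j)}(t)|\le Ct^{H-1/2-j},\qquad|\sk_\eps^{(j)}(t)-\sk_0^{(j)}(t)|\le C\eps^\nu t^{H-1/2-j-\nu}.
\]
We have $\partial_t\sv(r,t)=z^2\sk_\eps(t-r)^2$. An integration by parts gives
\[
\partial_t\sm(r,t)=z\int_{-\infty}^r\sk''_\eps(t-u)\,(B_u-B_r)\,du.
\]
By Fernique's theorem, there is a variable $A$ with Gaussian tails such that
\[
|B_u-B_r|\le A\bigl(|r-u|^{1/2-\nu}+|r-u|^{1/2+\nu}\bigr),\qquad u\le r,\quad r\in[0,T].
\]
As $H=3\nu$, it follows that $|\partial_t\sm(r,t)|\le CA(t-r)^{2\nu-1}$. The same computation bounds the difference of the values for $\eps$ and for $0$ by $CA\eps^\nu(t-r)^{\nu-1}$. The corresponding bounds on $\partial_t\sv$ are immediate. The bounds on the path itself follow from the $\nu$-H\"older regularity of fractional Brownian motion. So $\|\omega\|_{[0]}$ has Gaussian tails, and (c) holds.

For (b), let $B'$ be the resampled Brownian motion, with constant $A'$. If $r\ge s$ and $u\le r$, the increment of $B-B'$ over $[u,r]$ only involves a subinterval of $[s-\ell,s]$. It is therefore at most $C(A+A')\ell^\nu|r-u|^{1/2-2\nu}$. Hence
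\[
|\partial_t(\sm-\sm')(r,t)|\le C(A+A')\ell^\nu(t-r)^{\nu-1}.
\]
Since $\sv=\sv'$ and $w_{s,t}-w'_{s,t}=(\sm-\sm')(s,t)$, this proves (b).

\step2 It remains to bound $N(W)$, for which we follow the idea of \cite{CLL}. Let $B^H$ be a scalar fractional Brownian motion. Its increments over non-overlapping intervals $I_j$ are negatively correlated. Each of them is nonnegatively correlated with the increment over any larger interval. Their covariance matrix is therefore diagonally dominant, and
\[
\operatorname{Var}\Bigl(\sum_ja_jB^H_{I_j}\Bigr)\le2\sum_ja_j^2|I_j|^{2H}.
\]
By duality, every Cameron--Martin path $g$ satisfies $\sum_j|g_{I_j}|^2|I_j|^{-2H}\le2\|g\|^2_{\mathcal H}$. By Minkowski's inequality, $\varrho_\eps*g$ satisfies the same bound, up to a constant. Suppose that $\varrho_\eps*g$ has increments of size at least $1/2$ on $N$ non-overlapping subintervals of $[0,T]$. Convexity then gives $N^{1+2H}\le C\|g\|_{\mathcal H}^2$.

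By Borell's inequality, outside an event of probability $Ce^{-r^2/4}$, the $\R^m$-valued fractional Brownian motion on $[-1,T]$ is the sum of a path of $\nu$-H\"older norm at most $C$ and of a Cameron--Martin path of norm at most $r$. After mollification, the first path has a bounded number of non-overlapping increments of size $1/2$. Hence $N(W)\le C+Cr^{2/(1+2H)}$ outside that event. As $1+2H>1$, all exponential moments of $N(W)$ are bounded, and (a) follows.\qed

\subsection{Proof of Lemma \ref{lem:sig}}

Let $D(t):=z^2\eps^{2H}D_1(t/\eps)$ be the variance of an increment of length $|t|$ of one coordinate of $W$. It is smooth and even, the covariance of $\dot W$ is $\frac12D''$, and
\[
|D^{(j)}(t)|\le Cz^2(|t|+\eps)^{2H-j},\qquad j=1,2.
\]

\step1 We use the following form of the Friz--Victoir estimate \cite[Theorem 15.33]{FV}, combined with Lyons' extension theorem. Let a centred Gaussian process on $[0,1]$ have $C^1$ paths and independent coordinates. Assume that, for some $\rho<2$, its covariance has two-dimensional $\rho$-variation at most $A(t-r)^{1/\rho}$ on every square $[r,t]^2$. Then the supremum over subintervals of any iterated integral has $L^q$ norm bounded in terms of $A$, $\rho$, $q$, the dimension and the level only.

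For an interval $I'$ of length $u$, the bounds on $D$ give
\[
\int_\R|\E[W_{I'}\dot W_r]|\,dr=\frac12\int_\R|D'(r)-D'(r-u)|\,dr\le Cz^2u(u+\eps)^{2H-1}.
\]
For $1\le\rho<2$, the $\rho$th power of this bound is at most $Cz^{2\rho}\eps^{2H\rho-1}u$. So, for any two partitions $(I_j)$ and $(I'_{j'})$ of $[r,t]$,
\[
\sum_{j,j'}\bigl|\E[W_{I_j}W_{I'_{j'}}]\bigr|^\rho\le Cz^{2\rho}\eps^{2H\rho-1}(t-r).
\]
Rescale the window to $[0,1]$ and divide the process by $\kappa_\rho:=z\eps^H(\ell/\eps)^{1/(2\rho)}$. The quoted estimate then gives (a), with $\kappa_\rho$ in place of $\bar\kappa$. Finally,
\[
\kappa_\rho^4=n_*\ell\,(\ell/\eps)^{2/\rho-1}\le\kappa^4\eps^{1-2/\rho}\le\bar\kappa^4
\]
if $\rho$ is fixed close enough to $2$.

\step2 We may take $I=[0,\ell]$. The expectation vanishes if some letter occurs an odd number of times. Words in a single letter give powers of one increment, which are $O(\ell^{2H})$. Now let $\imath\ne\jmath$. Integrating out the first and the last time gives
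\begin{align*}
\E\WW_I^{\imath\imath\jmath\jmath}&=\frac14\int_{0<r<t<\ell}D'(r)\,D'(\ell-t)\,dr\,dt,\\
\E\WW_I^{\imath\jmath\imath\jmath}&=\frac14\int_{0<r<t<\ell}\bigl(D'(t)-D'(t-r)\bigr)\bigl(D'(\ell-r)-D'(t-r)\bigr)\,dr\,dt.
\end{align*}
Since $|D'(u)|\le C|u|^{2H-1}$, every term is $O(\ell^{4H})$ except
\[
\frac14\int_0^\ell(\ell-u)D'(u)^2du=\frac\ell4\int_0^\infty D'(u)^2du+O(\ell^{4H})=\frac12\,\mathfrak c\,n_*\ell+O(\ell^{4H}).
\]
Recall that $\mathfrak c\,n_*=\lambda n$. The shuffle identity for $\WW^{\imath\imath}\WW^{\jmath\jmath}$ and the symmetry between the two letters give
\[
2\,\E\bigl(\WW_I^{\imath\imath\jmath\jmath}+\WW_I^{\imath\jmath\imath\jmath}+\WW_I^{\imath\jmath\jmath\imath}\bigr)=\tfrac14D(\ell)^2=O(\ell^{4H}).
\]
This determines the last word and proves (b). The identity $(\WW^{\imath\jmath})^2=2\WW^{\imath\jmath\imath\jmath}+4\WW^{\imath\imath\jmath\jmath}$ also gives \eqref{eq:c}.

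\step3 Expand the perturbed iterated integral by multilinearity. Consider a term in which $j\ge1$ letters carry a perturbation $g$. It has the form
\[
\int_{r<u_1<\dots<u_j<t}\WW^{\tau_0}_{r,u_1}\,\dot g_{u_1}\,\WW^{\tau_1}_{u_1,u_2}\cdots\dot g_{u_j}\,\WW^{\tau_j}_{u_j,t}\,du_1\cdots du_j .
\]
By (a) and H\"older's inequality, it is $O(\ell^{j\nu}\bar\kappa^{|\tau|-j})$ in every $L^q$, uniformly in $[r,t]\subset I$. Since $\ell^\nu\le\bar\kappa\le1$, this proves (c).\qed

\end{document}
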